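\documentclass[12pt,english]{smfart}
\usepackage{smfthm}
\usepackage{amssymb}

\newcommand{\Qp}{\mathbf{Q}_p}
\newcommand{\Zp}{\mathbf{Z}_p}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bt}{\widetilde{\mathbf{B}}}
\newcommand{\Fhat}{\widehat{F}_\infty}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\Iw}{\mathrm{Iw}}
\newcommand{\Fil}{\operatorname{Fil}}
\newcommand{\gr}{\operatorname{gr}}
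\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Kos}{\operatorname{Kos}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\Rlim}{\operatorname{Rlim}}
\newcommand{\Cech}{\check{C}}
\newcommand{\Ggeo}{\Gamma_{\mathrm{geo}}}

\title{Perrin-Riou's exponential map for $p$-adic local systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct Perrin-Riou's exponential map for a de Rham local system on a smooth rigid analytic variety over a $p$-adic field, in every cohomological degree, without assuming properness or anything about the reduction. It interpolates the Bloch-Kato exponentials of the cyclotomic twists and their duals. For a crystalline local system on a smooth formal scheme over $\Zp$, its source is a complex of power series, and we obtain a regulator from Iwasawa cohomology to de Rham cohomology. In dimension $0$, these are theorems of Perrin-Riou, Colmez, Berger and Nakamura.
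\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

Fix a prime $p$. Let $X$ be a smooth rigid analytic variety of dimension $d$ over a finite extension of $\Qp$, and let $\LL$ be a de Rham local system on $X$, for instance the relative \'etale cohomology of a smooth proper family. To $\LL$ corresponds a filtered vector bundle $E$ with integrable connection \cite{Sc13}. If $X$ is a point, then $\LL$ is a Galois representation $V$ and $E=\mathbf{D}_{\dR}(V)$.

The construction of Bloch and Kato \cite{BK90} carries over to this setting. Their fundamental exact sequence is an exact sequence of pro-\'etale sheaves, and its connecting map gives
\[ \exp : H^i_{\dR}(X,E) \to H^i(X,\LL\otimes\BB_{\dR}) \to H^{i+1}(X,\LL). \]
In the other direction, the image of a class of $H^{i+1}(X,\LL)$ in $H^{i+1}(X,\LL\otimes\BB_{\dR}^+)$ has a component along the logarithm of the cyclotomic character $\chi$. This defines $\exp^* : H^{i+1}(X,\LL)\to H^i_{\dR}(X,E)$. For a point, it is the dual exponential, by Kato's formula \cite{Ka93}.

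When $V$ is a crystalline representation over an unramified field, Perrin-Riou \cite{PR94} showed that the exponentials of the twists of $V$ are the values of one analytic map. Her reciprocity law, proved in \cite{Co98,Ben00}, amounts to saying that this map also interpolates the dual exponentials. Berger \cite{Ber03} obtained both facts from explicit formulas, in which Perrin-Riou's map is the differential operator $\nabla_{h-1}\cdots\nabla_0$. Nakamura \cite{Na14} extended Berger's formulas to all de Rham representations over any finite extension of $\Qp$. There are also versions for Lubin-Tate towers \cite{BF17,SV25} and for arithmetic families \cite{BV19}.

These results concern the case $d=0$. They apply to a proper variety through its geometric \'etale cohomology. They do not apply to an affinoid or a Stein space, whose geometric cohomology is in general infinite dimensional and not de Rham. For $d>0$, the map $\exp$ of a single Tate twist was studied by Colmez and Nizio\l{} \cite{CN17}, and Zerbes \cite{Ze07} gave formulas for dual exponentials of higher dimensional local fields. I know of no earlier interpolation theorem for non-proper varieties.

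This article extends Berger's formulas to every $d$ and every $i$. Let $X_n=X\times_{\Qp}\Qp(\mu_{p^n})$, let $\cH$ be the ring of analytic functions on the space $\mathcal{W}$ of characters of $\Gamma=\Zp^\times$, and let $\nabla_w=\nabla-w\in\cH$, where $\nabla$ is the weight. Iwasawa cohomology is an $\cH$-module with specialization maps $\pr_{n,w}:H^i_{\Iw}(X,\LL)\to H^i(X_n,\LL(-w))$. We define complexes of $\cH$-modules $\cN_b$ for $b\in\ZZ$, and ``Taylor coefficients'' $c_{n,w}:H^{i+1}(\cN_b)\to H^i_{\dR}(X_n,E)$ for $w\geq b$. For a point, $H^1(\cN_b)$ is Nakamura's module $(t^b\mathbf{N}_{\mathrm{rig}}(V))^{\psi=1}$. In general, $\cN_b$ and $c_{n,w}$ are computed locally on $X$ by the operators $\psi$ and $\phi^{-m}$ on the $(\phi,\Gamma)$-module of $\LL$ (theorem \ref{phigamma}).

\begin{enonce*}{Theorem A}
Let $\LL$ be de Rham with Hodge-Tate weights in $[a,h]$, and let $b\leq h$. The operator $\nabla_{h-1}\cdots\nabla_b$ defines an $\cH$-linear map $\Omega_{b,h}:H^{i+1}(\cN_b)\to H^{i+1}_{\Iw}(X,\LL)$ such that, for all $i$, $n$ and $y$,
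\begin{align*}
\pr_{n,w}\Omega_{b,h}(y)&=(-1)^{h-1-w}(h-1-w)!\,(w-b)!\,\exp(c_{n,w}(y)) &&\text{if } b\leq w<h,\\
\exp^*(\pr_{n,w}\Omega_{b,h}(y))&=\frac{(w-b)!}{(w-h)!}\,c_{n,w}(y) &&\text{if } w\geq h.
\end{align*}
If $b\leq a-d$, the kernel and cokernel of $\Omega_{b,h}$ are killed by $\nabla_{h-1}\cdots\nabla_b$.
\end{enonce*}

Suppose now that $X$ is the generic fiber of a smooth formal scheme over $\Zp$ and that $\LL$ is crystalline. Then $\cN_b$ is described globally by power series with coefficients in the crystalline complex (theorem \ref{series}), and this has the following consequence.

\begin{enonce*}{Theorem B}
In the crystalline case, twist $\LL$ so that $a>d$. There is an $\cH$-linear map
\[ \mathcal{L}: H^{i+1}_{\Iw}(X,\LL)\to H^i_{\dR}(X\times\mathcal{W}/\mathcal{W},E), \]
which becomes an isomorphism after inverting $\nabla_0\cdots\nabla_h$. For $\eta$ of finite order, the value of $\mathcal{L}$ at $\chi^w\eta$ is given by $\exp^*$ if $w\geq0$ and by a preimage under $\exp$ if $w<0$, up to the usual factorials, Gauss sums and Euler factors.
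\end{enonce*}

The precise formulas are in theorem \ref{regulator}. For $d=0$, the map $\mathcal{L}$ is Perrin-Riou's regulator, in the form given in \cite{LLZ11}.

The de Rham cohomology of an affinoid need not be Hausdorff, so we work with complexes throughout. The first formula of theorem A then becomes the computation of a Bockstein map. The operators $\nabla_w$ and the formula behind lemma \ref{bock} are taken from \cite{Ber03}, and the idea of a source that forgets the Hodge filtration from \cite{Na14}. The use of normalized traces to compute Iwasawa cohomology goes back to \cite{Co98,CC99}. Two limitations should be pointed out. Outside the crystalline case, our description of $\cN_b$ by power series is only local on $X$. The cup product formula of \S\ref{rec} is proved at each finite level, and not as an identity between analytic families.

\renewcommand{\thesection}{\Roman{section}}
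\section{Periods of $p$-adic local systems}

\subsection{Notations}
Let $\eps=(\eps^{(n)})_n$ be a generator of $\Zp(1)$, let $\pi=[\eps]-1$ and $t=\log[\eps]$, and let $e_j$ be the corresponding basis of $\Qp(j)$. Put $F_n=\Qp(\eps^{(n)})$, $\Gamma=\operatorname{Gal}(F_\infty/\Qp)$ and $\Gamma_n=\operatorname{Gal}(F_\infty/F_n)$. Write $\Gamma=\Delta\times\gamma^{\Zp}$ with $\Delta$ finite. The algebra $\cH$ is the tensor product of $\Qp[\Delta]$ with the ring of power series in $[\gamma]-1$ that converge on the open unit disk. It is the limit of the Banach algebras $\cH_s$ attached to an exhaustion by closed disks. We have $\nabla=\log[\gamma]/\log\chi(\gamma)$.

We view $X$ as a variety over $\Qp$. Our varieties are separated, of pure dimension $d$, and covered by countably many affinoids. Local systems are of the form $\LL=\Qp\otimes\mathbb{T}$ with $\mathbb{T}$ a $\Zp$-local system, and their cohomology is pro-\'etale cohomology.

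The complexes that we construct are bounded below complexes of $\Qp$-Fr\'echet spaces, and $[M\to M']$ denotes a mapping fiber. A quasi-isomorphism is a continuous map that is bijective on cohomology. If $Z$ is a Fr\'echet space, then $Z\hot-$ preserves exact sequences of Fr\'echet spaces, and hence quasi-isomorphisms. We use this without further comment.

If $\Gamma$ acts continuously on $M$, then $\RG(\Gamma,M)$ means $[M^\Delta\to M^\Delta]$, with the map $d_\Gamma=(\gamma-1)/\log\chi(\gamma)$. We say that the two copies of $M^\Delta$ have $\Gamma$-degree $q=0$ and $q=1$. The total differential is $d_\Gamma+(-1)^qd_M$. Let $g\in\Gamma$ act on $\cH$ and on $\Qp[\Gamma/\Gamma_n]$ by multiplication by $[g^{-1}]$. As in \cite{KPX14}, we put
\[ \Iw(M)=\RG(\Gamma,M\hot\cH),\qquad \Iw_s(M)=\RG(\Gamma,M\hot\cH_s). \]
By Shapiro's lemma, we can take $\RG(\Gamma_n,M)=\RG(\Gamma,M\otimes\Qp[\Gamma/\Gamma_n])$. If $x$ is a $\Gamma_n$-invariant cocycle of $M$, then $x^\natural=\sum_{g\in\Gamma/\Gamma_n}gx\otimes[g^{-1}]$ represents $x$ in $\Gamma$-degree $0$ and $\log\chi\cup x$ in $\Gamma$-degree $1$. The map $[g]\mapsto\chi(g)^w[g]\otimes e_{-w}$ induces
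\[ \pr_{n,w}:\Iw(M)\to\RG(\Gamma_n,M(-w)),\qquad\text{with }\pr_{n,w}\circ\nabla=w\pr_{n,w}. \]
The same formula gives an isomorphism $\Iw(M)\simeq\Iw(M(-w))$, which allows us to reduce to $w=0$ by twisting.

\subsection{$p$-adic Hodge theory}
We use the sheaves $\BB_{\dR}^+$ and $\OO\BB_{\dR}^+$ of \cite{Sc13}. If $K=[r,r']$ with $r,r'$ positive rational numbers, let $\BB_K$ be the sheaf whose value on an affinoid perfectoid over $X_\infty$ is the ring of functions on the locus $|p|^{1/r}\leq|[\eps-1]|\leq|p|^{1/r'}\neq0$ of $\operatorname{Spa}\mathbb{A}_{\inf}$. Frobenius maps $\BB_K$ isomorphically to $\BB_{pK}$. The zeros of $t$ lie at the radii $r_n=p^{n-1}(p-1)$, $n\in\ZZ$.

Fix $r\in\ZZ[1/p]$ with $r<r_0<pr$, and put $I=[r,pr]$ and $J=[pr,pr]$. Then $t$ is invertible in $\BB_J$ and $\BB_I/t^j=\BB_{\dR}^+/t^j$. We need two standard facts \cite[\S\S8--9]{KL15}. First, the sequence
\[ 0\to\Qp\to\BB_I\xrightarrow{\phi-1}\BB_J\to0 \]
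is exact. Second, on an affinoid perfectoid, $\LL\otimes\BB_K$ and the finite locally free $\widehat{\OO}$-modules have no higher cohomology, and their modules of sections are finite projective. For $j\geq0$, let $\BB_{e,j}$ be the kernel of $\phi-1:t^{-j}\BB_I\to\BB_J$. The fundamental exact sequence is
\begin{equation}\label{fund}
0\to\Qp\to\BB_{e,j}\to t^{-j}\BB_{\dR}^+/\BB_{\dR}^+\to0.
\end{equation}

A \emph{chart} is an affinoid open of $X$ with an \'etale map to the torus $\operatorname{Sp}\Qp\langle T_1^{\pm1},\dots,T_d^{\pm1}\rangle$, which becomes affinoid perfectoid when one adjoins $F_\infty$ and the $T_i^{1/p^\infty}$. Choose a countable cover of $X$ by charts. Let $U$ be the disjoint union of these perfectoids, and let $U^\bullet$ be the \v Cech nerve of $U\to X_\infty$. Its terms are disjoint unions of affinoid perfectoids, and $\Gamma$ acts on it, fixing the $T_i^{1/p^m}$. Write $\Cech(\mathcal{F})=\mathcal{F}(U^\bullet)$. For the acyclic sheaves above, $\RG(\Gamma_n,\Cech(\mathcal{F}))$ computes the cohomology of $\mathcal{F}$ on $X_n$. If there is only one chart, then $\Cech(\mathcal{F})$ is the complex of continuous cochains of $\Ggeo=\Zp(1)^d$ with values in $\mathcal{F}(U)$. We denote the standard generators of $\Ggeo$ by $\gamma_1,\dots,\gamma_d$. The complex
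\[ P_j=[\Cech(\LL\otimes t^{-j}\BB_I)\xrightarrow{\phi-1}\Cech(\LL\otimes\BB_J)] \]
computes $\RG(X_\infty,\LL\otimes\BB_{e,j})$, and we define $H^i_{\Iw}(X,\LL)=H^i(\Iw(P_0))$.

\begin{rema}
The complex $\Iw(P_0)$ computes the cohomology on $X$ of $[\LL\otimes\BB_I\hot\cH\to\LL\otimes\BB_J\hot\cH]$. It therefore receives a map from $\RG(X,\mathbb{T}\otimes\Zp[[\Gamma]])=\Rlim_n\RG(X_n,\mathbb{T})$. In particular, every corestriction-compatible family in $\prod_nH^i(X_n,\mathbb{T})$ gives rise to a class in $H^i_{\Iw}(X,\LL)$ that specializes to it.
\end{rema}

From now on $\LL$ is de Rham, so that $\LL\otimes\OO\BB_{\dR}=E\otimes\OO\BB_{\dR}$ compatibly with the filtrations and connections. To say that the weights are in $[a,h]$ means that $\Fil^{-h}E=E$ and $\Fil^{1-a}E=0$. We identify the bundle attached to $\LL(-w)$ with $E$ by means of $t^we_{-w}$.

Let $\DR$ be the \v Cech complex of $E\otimes\Omega^\bullet_X$ for our cover, with its Hodge filtration. Thus $F_n\otimes H^i(\DR)=H^i_{\dR}(X_n,E)$. Put $B^+=\BB_{\dR}^+(\Fhat)$ and
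\[ S=B^+\hot\DR,\qquad S_j=\sum_{w\in\ZZ}t^wB^+\hot\Fil^{-j-w}\DR. \]
We have $t^{h-j}S\subset S_j\subset t^{a-d-j}S$. Fix a large integer $k\geq0$ and an integer $e\geq k+d-a$. For $0\leq j\leq k$, put
\[ Q_j=\Cech\bigl(\Fil^{-j}(t^{-e}\OO\BB_{\dR}^+\otimes E\otimes\Omega_X^\bullet)\bigr). \]
The graded pieces of these sheaves are finite locally free over $\widehat{\OO}$, so the terms of $Q_j$ are Fr\'echet spaces. This is the reason for bounding the power of $t$. The next proposition is a form of Scholze's comparison theorem.

\begin{prop}\label{derham}
The maps $\Cech(\LL\otimes t^{-j}\BB_{\dR}^+)\to Q_j\leftarrow S_j$ are quasi-isomorphisms.
\end{prop}

\begin{proof}
Over $U$ we have $\OO\BB_{\dR}^+=\BB_{\dR}^+[[x_1,\dots,x_d]]$ with $x_i=T_i-[T_i^\flat]$, by \cite[6.10]{Sc13}. The associated graded of $t^{-e}\OO\BB_{\dR}^+\otimes E\otimes\Omega^\bullet_X$ is the Koszul complex of the operators $\partial/\partial x_i+\theta_i$ on $t^{-e}\widehat{\OO}[t,x]\otimes\gr E$, where the $\theta_i$ are commuting nilpotent linear maps. Conjugation by $\exp(\sum x_i\theta_i)$ shows that it is exact in positive degrees. By completeness, the same holds for $\Fil^{-j}$. Setting $x=0$ identifies the horizontal sections with $t^{-e}\BB_{\dR}^+\otimes E$, with its filtration. Since $e\geq j-a$, those in $\Fil^{-j}$ form all of $\LL\otimes t^{-j}\BB_{\dR}^+$. This deals with the first map.

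For the second, we can pass to graded pieces. By the above, $\gr Q_j$ computes the cohomology on $X_\infty$ of $\gr\Fil^{-j}(\OO\BB_{\dR}\otimes E\otimes\Omega_X^\bullet)$. By \cite[6.16]{Sc13}, the cohomology of $\gr^w\OO\BB_{\dR}$ over $V_\infty$, for $V$ affinoid, is $t^w\Fhat\hot\OO(V)$ in degree $0$ and vanishes in higher degrees. The result is $\gr S_j$.
\end{proof}

By Tate's theorem \cite{Ta67}, $t^v\Fhat$ has no $\Gamma_n$-cohomology if $v\neq0$, and $\Fhat$ is the direct sum of $F_n$ and a closed $\Gamma$-stable subspace with no $\Gamma_n$-cohomology. For $w\geq b$ there is therefore a unique continuous $\Gamma$-equivariant projection
\[ \rho_{n,w}:t^bB^+\to t^wF_n, \]
and its kernel twisted by $\chi^{-w}$ has no $\Gamma_n$-cohomology. It kills $t^{w+1}B^+$. On $t^bF_m[[t]]$, it is the normalized trace of the term in $t^w$. We often omit the factor $t^w$. Proposition \ref{derham} now gives
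\[ H^{i+1}(X_n,\LL\otimes t^{-j}\BB_{\dR}^+)=\bigl(F_n\otimes H^{i+1}(\Fil^{-j}\DR)\bigr)\oplus\log\chi\cup\bigl(F_n\otimes H^i(\Fil^{-j}\DR)\bigr). \]
For $j=0$, the second component defines $\exp^*$. For $j\geq h$, the first summand is de Rham cohomology, and $\exp$ is the restriction to it of the connecting map of \eqref{fund}.

\subsection{Normalized traces}
Fix $m_0\geq1$ such that $p^{m_0}r$ is an integer $\geq2$. If $K\subset[p^{m_0}r,\infty[$ is an interval, let $\OO(K)$ be the ring of analytic functions of $\pi$ over $\Qp$ on the annulus $|\pi|\in|p|^{1/K}$. On this range $|\pi|=|[\eps-1]|$. The operator $\psi:\OO(pK)\to\OO(K)$ is given by $\psi(\sum_{i=0}^{p-1}(1+\pi)^i\phi(f_i))=f_0$.

Let $K$ be $I$ or $J$. Put $\bt_K=\BB_K(\Fhat)$, and $A_m=\phi^{-m}(\OO(p^mK))\subset\bt_K$ for $m\geq m_0$. The ring $\mathbb{A}_{\inf}(\Fhat)$ is topologically free over $\Zp[[\pi]]$ on the $[\eps]^c$ with $c\in\ZZ[1/p]\cap[0,1[$. Hence $\bt_K$ is the completed direct sum of the $[\eps]^cA_m$ with $c\in\ZZ[1/p]\cap[0,p^{-m}[$.

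Let $l\geq m_0$. By an \emph{$l$-module} we mean a Banach $A_l$-module $N$ with a semilinear action of $\Gamma$ that is continuous for the operator norm. Put $\widetilde{N}=\bt_K\hot_{A_l}N$ and $N_m=A_m\otimes_{A_l}N$ for $m\geq l$. Let $R_m:\widetilde{N}\to N_m$ be the projection on the component $c=0$. It commutes with $\Gamma$. On $N_m$ the spectral radius of $\gamma-1$ is $<1$, so that $N_m$ is an $\cH$-module.

\begin{lemm}\label{traces}
Let $N$ be an $l$-module.
\begin{enumerate}
\item For each $s$, the complex $\Iw_s(\ker R_m)$ is acyclic if $m\gg0$.
\item The map $x\otimes\lambda\mapsto(\lambda R_m(x))_m$ in $\Gamma$-degree $1$ defines a quasi-isomorphism $\Iw(\widetilde{N})\to(\varprojlim_mN_m)[-1]$.
\end{enumerate}
\end{lemm}

\begin{proof}
Since $N\hot\cH_s$ is again an $l$-module, for (1) it is enough to show that $\gamma-1$ is bijective on $\ker R_m$ for $m\gg0$. This kernel is the completed sum over $j>m$ of the $\Gamma$-stable subspaces $N^{(j)}$ spanned by the $[\eps]^cN$ where $c$ has denominator exactly $p^j$. For $j$ large, let $g$ be a positive power of $\gamma$ with $v_p(\chi(g)-1)=j-l$. Then
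\[ (g-1)([\eps]^cx)=[\eps]^c\bigl((z-1)x+z(g-1)x\bigr),\qquad z=[\eps]^{u/p^l},\quad u\in\Zp^\times. \]
The element $z-1$ is $\phi^{-l}(\pi)$ times a unit of $\phi^{-l}(\Zp[[\pi]])$, so it has an inverse in $A_l$ that is bounded independently of $u$. The norm of $g-1$ on $N$ tends to $0$ as $j\to\infty$. For $j\gg0$, the map $g-1$ is thus invertible on $N^{(j)}$, with an inverse bounded independently of $j$. The same holds for $\gamma-1$, because $(g-1)/(\gamma-1)$ is a sum of elements of $\Gamma$. This proves (1).

By (1) and the Mittag-Leffler lemma,
\[ \Iw(\widetilde{N})\simeq\Rlim_s\Iw_s(\widetilde{N})\simeq\Rlim_s\Rlim_m\Iw_s(N_m)\simeq\Rlim_m\Iw(N_m). \]
On $N_m$-valued power series in $[\gamma]-1$, the map $d_\Gamma$ is a unit times $[\gamma]-\gamma$. Division with remainder shows that $x\otimes\lambda\mapsto\lambda x$ is a quasi-isomorphism $\Iw(N_m)\to N_m[-1]$. The maps $N_{m+1}\to N_m$ are onto, and (2) follows.
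\end{proof}

Let $F_{\Iw}=\varprojlim_{\Tr}F_n$. In $\Gamma$-degree $1$, define
\[ \tau_{n,w}(x\otimes\lambda)=[F_n:\Qp]^{-1}\lambda\,\rho_{n,w}(x)\in t^wF_n, \]
and let $\tau_{n,w}$ be zero in $\Gamma$-degree $0$. These maps are $\cH$-linear and compatible with the traces.

\begin{coro}\label{tau}
The map $\tau=(\tau_{n,w}):\Iw(t^bB^+)\to\prod_{w\geq b}t^wF_{\Iw}[-1]$ is a surjective quasi-isomorphism.
\end{coro}

\begin{proof}
Both sides are complete for the $t$-adic filtration. On graded pieces, this is lemma \ref{traces} for $K=I$ and $N=t^wA_l/t^{w+1}A_l=t^wF_l$.
\end{proof}

The next lemma glues the annuli $p^mI$ together. Let $M(K)$ be a complex obtained from $\OO(K)$ by tensoring with Fr\'echet spaces and taking direct summands, compatibly with restriction, for $K\subset K_\infty=[p^lr,\infty[$. Suppose that we are given surjective maps $\psi:M(pK)\to M(K)$ and quasi-isomorphisms $\Phi:M(K)\to M(K)$, which commute with each other and with restriction.

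\begin{lemm}\label{glue}
Let $\delta((f_m)_m)=((\Phi f_{m+1}-f_m)|_{p^mJ})_m$. There is a natural isomorphism in the derived category
\[ \Bigl[\varprojlim_\psi M(p^mI)\xrightarrow{\delta}\varprojlim_\psi M(p^mJ)\Bigr]\simeq\bigl[M(K_\infty)\xrightarrow{\psi-\Phi}M(K_\infty)\bigr]. \]
If $(f_m)_m$ and $y$ are the first components of corresponding classes, then $\Phi^mf_m=y$ in the cohomology of $M(p^mI)$.
\end{lemm}

\begin{proof}
Since $\psi$ is onto, we can replace each limit by $[\prod_m\to\prod_m]$ with the map $(\psi f_{m+1}-f_m)_m$. Apply $\Phi^m$ to the $m$-th factor of the first product and $\Phi^{m+1}$ to that of the second. This is a quasi-isomorphism to the square with the same terms and with the maps $(\psi y_{m+1}-\Phi y_m)_m$ and $((y_{m+1}-y_m)|_{p^mJ})_m$. The annulus is quasi-Stein, so the latter map is onto, with kernel $M(K_\infty)$.
\end{proof}

\subsection{Construction of the complexes $\cN_b$}\label{constr}
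Let $\bN=[P_k\oplus S_k\to Q_k]$, where the map is the difference of the two natural maps. If $S'$ is a closed subcomplex of $S_k$, let $\bN(S')$ be its inverse image under the surjection $\bN\to S_k$.

\begin{prop}\label{model}
There are compatible isomorphisms $\bN(S_j)\simeq P_j$ for $0\leq j\leq k$, given by chains of $\Gamma$-equivariant quasi-isomorphisms. The connecting map of
\[ 0\to\bN(S_0)\to\bN\to S_k/S_0\to0 \]
is that of the fundamental exact sequence tensored with $\LL$.
\end{prop}

\begin{proof}
Put $\bN^j=[P_j\oplus S_j\to Q_j]$. By proposition \ref{derham}, $\bN^j\to P_j$ is a quasi-isomorphism. So is $P_k/P_j\to Q_k/Q_j$, and hence so is $\bN^j\to\bN(S_j)$. The complex $\bN/\bN^0$ maps quasi-isomorphically to $P_k/P_0$ and to $S_k/S_0$, and the two resulting maps to $Q_k/Q_0$ are homotopic.
\end{proof}

Let $\cK=\Iw(\bN)$. The Hodge filtration of each term of $\DR$ is split, so corollary \ref{tau} gives a surjective $\cH$-linear map
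\[ \tau:\cK\to\Iw(S_k)\to\prod_w\bigl(t^wF_{\Iw}\hot\Fil^{-k-w}\DR\bigr)[-1]. \]
We denote by $c_{n,w}$ the map induced by $\tau_{n,w}$ on cohomology. For $b\geq h-k$, put
\begin{align*}
\cN_b&=\{y\in\cK : \tau_{n,w}(y)=0\text{ for all $n$ and all $w<b$}\},\\
\cD&=\{y\in\cK : \tau_{n,w}(y)\in F_n\otimes\Fil^{-w}\DR\text{ for all $n$ and $w$}\}.
\end{align*}
The inclusions $\Iw(\bN(t^bS))\subset\cN_b$ and $\Iw(\bN(S_0))\subset\cD$ are quasi-isomorphisms, by corollary \ref{tau} applied to the corresponding quotients of $\cK$. In particular,
\[ H^i(\cD)=H^i_{\Iw}(X,\LL). \]
Increasing $k$ or $e$, or passing to a subcover, induces quasi-isomorphisms of these complexes, and any two covers are subcovers of their union. The $\cN_b$ and the $c_{n,w}$ are thus defined for all $b\in\ZZ$ and do not depend on these choices.

Since $\nabla$ acts by $w$ on $t^wF_{\Iw}$, we have $\nabla_b\cN_b\subset\cN_{b+1}$. We also have $\cN_h\subset\cD\subset\cN_{a-d}$. For $b\leq h$, we can therefore define \emph{Perrin-Riou's exponential map}
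\[ \Omega_{b,h}=\nabla_{h-1}\cdots\nabla_b:\cN_b\to\cN_h\subset\cD. \]
If $b\leq a-d$, there is an exact sequence
\begin{equation}\label{cone}
0\to\cD\to\cN_b\to\bigoplus_{b\leq w<h}\bigl(t^wF_{\Iw}\hot\DR/\Fil^{-w}\DR\bigr)[-1]\to0.
\end{equation}
The composite of $\Omega_{b,h}$ with the inclusion $\cD\to\cN_b$, in either order, is multiplication by $\nabla_{h-1}\cdots\nabla_b$. This proves the last assertion of theorem A.

\section{Explicit formulas for exponential maps}

We first prove the two formulas of theorem A. We then express $\cN_b$ and $c_{n,w}$ in terms of power series.

\subsection{Bloch-Kato's exponential map}

\begin{theo}\label{exp}
If $y\in H^{i+1}(\cN_b)$, $b\leq w<h$ and $n\geq0$, then
\[ \pr_{n,w}\Omega_{b,h}(y)=(-1)^{h-1-w}(h-1-w)!\,(w-b)!\,\exp(c_{n,w}(y)). \]
\end{theo}

\begin{proof}
By twisting, we may assume that $w=0$. Replacing $y$ by $\nabla_{-1}\cdots\nabla_by$ multiplies $c_{n,0}(y)$ by $(-b)!$, so we may also assume that $b=0$.

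Represent $y$ by a cocycle of $\Iw(\bN(S))$, and let $x=\tau_{n,0}(y)\in F_n\otimes\DR^i$. This is a $\Gamma_n$-invariant cocycle of $S_k$. For $S'=t^hS$, $tS$ or $S_0$, the sequence $0\to\bN(S')\to\bN\to S_k/S'\to0$ sends $x$ to a class $\delta_{S'}(x)\in H^{i+1}(\Gamma_n,\bN(S'))$. The class $\delta_{t^hS}(x)$ maps to the two others, and $\delta_{S_0}(x)=\exp(x)$ by proposition \ref{model}. By Tate's theorem, $\bN(t^hS)\to\bN(tS)$ is an isomorphism on $\Gamma_n$-cohomology. Since $\nabla_{h-1}\cdots\nabla_1$ specializes to $(-1)^{h-1}(h-1)!$, we are reduced to proving that
\[ \pr_{n,0}(\nabla y)=\delta_{tS}(x),\qquad\text{where }\nabla y\in H^{i+1}(\cN_1)=H^{i+1}(\Iw(\bN(tS))). \]

Let $(y_0,y_1)$ be the image of $y$ in $\Iw(S/tS)=\Iw(\Fhat\hot\DR)$, the index being the $\Gamma$-degree. On this complex $d_\Gamma$ is injective and its cokernel is killed by $\nabla$, by lemma \ref{traces}. There is thus a unique $v$ of $\Gamma$-degree $0$ such that $d_\Gamma v=\nabla y_1$. We have $d_\Gamma d_{\DR}v=\nabla d_{\DR}y_1=d_\Gamma\nabla y_0$, so that the total differential of $v$ is $\nabla(y_0,y_1)$.

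Lift $v$ to an element $\tilde v\in\Iw(\bN(S))$ of $\Gamma$-degree $0$. Then $\tau(\tilde v)=0$, so $\tilde v\in\cN_1$, and the class $\nabla y$ is represented by $\nabla y-d\tilde v\in\Iw(\bN(tS))$. The image of this cocycle under $\pr_{n,0}$ is $d(-\pr_{n,0}\tilde v)$. By lemma \ref{bock} below, $-\pr_{n,0}\tilde v$ is a lift of $x^\natural$. Its differential therefore represents $\delta_{tS}(x)$.
\end{proof}

\begin{lemm}\label{bock}
Let $Z$ be a Fr\'echet space with trivial action of $\Gamma$. If $u,v\in(\Fhat\hot Z\hot\cH)^\Delta$ satisfy $d_\Gamma v=\nabla u$, then $\pr_{n,0}(v)=-\tau_{n,0}(u)^\natural$.
\end{lemm}

\begin{proof}
The element $\pr_{n,0}(v)$ is fixed by $\Gamma$, so its coefficients lie in $F_n\otimes Z$. After applying $\rho_{n,0}$, we may thus assume that $u,v\in F_n\otimes Z\hot\cH$. Choose $N\geq1$ with $\gamma^N\in\Gamma_n$. Applying $\sum_{j<N}\gamma^j$ to the equation gives
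\[ ([\gamma]^{-N}-1)\,v=\log[\gamma]\cdot\sum_{j=0}^{N-1}\gamma^j(u). \]
The quotient $\log[\gamma]/([\gamma]^{-N}-1)$ lies in $\cH$, and it is a power series in $[\gamma]^N-1$ with constant term $-1/N$. Hence $-\pr_{n,0}(v)$ is the average of $\pr_{n,0}(u)$ over $\Gamma/\Gamma_n$. The average of $x\otimes[g]$ is $[F_n:\Qp]^{-1}(gx)^\natural=\tau_{n,0}(x\otimes[g])^\natural$.
\end{proof}

\subsection{Bloch-Kato's dual exponential map}

\begin{theo}\label{dual}
If $z\in H^{i+1}_{\Iw}(X,\LL)$, then the image of $\pr_{n,w}(z)$ in $H^{i+1}(X_n,\LL(-w)\otimes\BB_{\dR}^+)$ is $\log\chi\cup c_{n,w}(z)$. In particular, if $y\in H^{i+1}(\cN_b)$ and $w\geq h\geq b$, then
\[ \exp^*(\pr_{n,w}\Omega_{b,h}(y))=\frac{(w-b)!}{(w-h)!}\,c_{n,w}(y). \]
\end{theo}

\begin{proof}
We may assume that $w=0$. The image is computed in $\RG(\Gamma_n,S_0)$, where $\rho_{n,0}$ is inverse to the inclusion of $M=F_n\otimes\Fil^0\DR$. We can thus replace $z$ by its image in $H^{i+1}(\Iw(M))$. As in the proof of lemma \ref{traces}, the map $\tau_{n,0}:\Iw(M)\to M[-1]$ is a quasi-isomorphism. If the cocycle $x$ represents $c_{n,0}(z)$, then $z$ is therefore represented by the $\Delta$-average of $[F_n:\Qp]\,x\otimes1$, in $\Gamma$-degree $1$. Its specialization is cohomologous to its own average over $\Gamma/\Gamma_n$, which is $x^\natural$. The second assertion follows, since $c_{n,w}\circ\nabla_v=(w-v)c_{n,w}$.
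\end{proof}

This completes the proof of theorem A. The same argument applies with $S_k$ in place of $S_0$. It shows that $c_{n,w}$ factors through $\pr_{n,w}$ on $H^{i+1}(\Iw(S_k))$.

\subsection{Iwasawa theory and $(\phi,\Gamma)$-modules}
By \cite[6.6.1]{Ac17}, an affinoid that is \'etale over the unit polydisk admits a finite \'etale map to it. The polydisk is covered by translates of the torus. Every $X$ is therefore covered by affinoids that are finite \'etale over the torus, and in this paragraph $X$ is one of them. Replacing $\LL$ by its direct image, we may assume that $X$ is the torus, with its obvious chart.

Embed $\OO_T(K)=\OO(K)\hot\Qp\langle T^{\pm1}\rangle$ in $\BB_K(U)$ by $T_i\mapsto[T_i^\flat]$. We use the overconvergence theorem of Andreatta and Brinon \cite{AB08} (see also \cite{KL16,DMY26}) in the following form. For some $l\geq m_0$, there is a finite projective $\OO_T([p^lr,\infty[)$-module $D$, with commuting continuous semilinear actions of $\phi$ and $\Ggeo\rtimes\Gamma$, such that $\phi^*D=D$ over $[p^{l+1}r,\infty[$ and
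\[ \BB_K(U)\otimes D=(\LL\otimes\BB_K)(U) \]
equivariantly, for every compact $K\subset[p^lr,\infty[$.

Let $\psi$ be the left inverse of $\phi$ that kills $(1+\pi)^{c_0}T^c\phi(D)$ for all nonzero $(c_0,c)\in\{0,\dots,p-1\}^{d+1}$. Let $\Kos(-)$ be the Koszul complex of the $\gamma_i-1$. The group $\Gamma$ acts on it through its action on the resolutions $(\gamma_i-1)\Zp[[\gamma_i-1]]\to\Zp[[\gamma_i-1]]$ of $\Zp$, and $\Kos(-)$ is equivariantly quasi-isomorphic to the complex of continuous cochains. The following theorem extends results of Fontaine and Cherbonnier-Colmez \cite{CC99}.

\begin{theo}\label{phigamma}
There are compatible $\cH$-linear isomorphisms in the derived category
\[ \cK[1]\simeq[\Kos(t^{-k}D)\xrightarrow{\psi-1}\Kos(t^{-k}D)],\qquad \cD[1]\simeq[\Kos(D)\xrightarrow{\psi-1}\Kos(D)]. \]
If $y\in H^{i+1}(\cK)$, let $\phi^{-m}(y)\in H^i(\Ggeo,(\LL\otimes t^{-k}\BB_{\dR}^+)(U))=H^i(S_k)$ be obtained from its first component. For $n\geq1$ and $w\in\ZZ$, we have
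\[ c_{n,w}(y)=p^{-n}\rho_{n,w}(\phi^{-m}(y))\qquad\text{if } m\gg0. \]
\end{theo}

\begin{proof}
We treat $\cK$; the argument for $\cD$ is the same with $k=0$. Let $K$ be $I$ or $J$, and let $\widetilde{D}=(\LL\otimes t^{-k}\BB_K)(U)$. Put $D_m=\phi^{-m}(\OO_T(p^mK)\otimes t^{-k}D)$. Then $\widetilde{D}$ is the completed direct sum of the $[\eps]^{c_0}[T^\flat]^cD_m$, with exponents in $\ZZ[1/p]\cap[0,p^{-m}[$. The projection $R_m:\widetilde{D}\to D_m$ is equivariant, it equals $\phi^{-m}\psi\phi^{m+1}$ on $D_{m+1}$, and $R_m\phi=\phi R_{m+1}$.

We claim that $\Iw_s(\Kos(\ker R_m))$ is acyclic for $m\gg0$. If $c_i$ has denominator $p^j$ and $g=\gamma_i^{p^{j-l}}$, then $g([T^\flat]^cx)=[T^\flat]^c\,z\,g(x)$ for $x\in\bt_K\hot_{A_l}D_l$, with $z$ as in the proof of lemma \ref{traces}. As in that proof, there is $m_1$ such that $\gamma_i-1$ has a uniformly bounded inverse on these components when $j>m_1$. Write
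\[ \widetilde{D}=D'\oplus(\bt_K\hot_{A_{m_1}}D_{m_1}), \]
where $D'$ is the completed sum of the components with $c\notin p^{-m_1}\ZZ^d$. The $R_m$ respect this decomposition. The complex $\Kos(D')$ is acyclic, and the terms of $\Kos(D_{m_1})$ are $m_1$-modules. The claim now follows from part (1) of lemma \ref{traces}.

The proof of part (2) of that lemma then gives $\Iw(\Kos(\widetilde{D}))\simeq\varprojlim\Kos(D_m)[-1]$. We apply $\phi^m$ to the $m$-th term, and use proposition \ref{model} and lemma \ref{glue} with $\Phi=1$. This gives the isomorphism.

Under it, the image of $y$ in the cohomology of $\Iw(\Kos(\widetilde{D}))$, for $K=I$, is the sum of the $\Delta$-average of $\phi^{-m}(y)\otimes1$ and a class coming from $\ker R_m$. For $m\gg0$ the latter is killed by $\pr_{n,w}$, by the claim, and hence by $c_{n,w}$. So $c_{n,w}(y)=[F_n:\Qp]^{-1}\rho_{n,w}(\phi^{-m}(y))$. It remains to rescale the isomorphism by $1-1/p$.
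\end{proof}

The complex $\cN_b$ is the fiber of the map that takes the coefficients with $w<b$. For $d=0$, the group $H^1(\cN_0)$ thus consists of the $y\in D[1/t]^{\psi=1}$ such that $\phi^{-m}(y)\in F_m[[t]]\otimes E$ for $m\gg0$. This is $\mathbf{N}_{\mathrm{rig}}^{\psi=1}$, and theorems \ref{exp} and \ref{dual} reduce to the formulas of \cite{Na14}, induced to $\Qp$.

\subsection{Perrin-Riou's exponential map in the crystalline case}
In this paragraph, $X$ is the generic fiber of a smooth separated $p$-adic formal scheme $\fX$ over $\Zp$, for instance one that is smooth over an unramified extension. We assume that $\LL$ is crystalline in the sense of Faltings (see \cite[\S2]{GR24}). This means that there is an $F$-isocrystal $\cE$ on the special fiber and a Frobenius-equivariant isomorphism $\cE(\mathbb{A}_{\cris})[1/t]=\LL\otimes\BB_{\cris}$. The bundle $E$ is the value of $\cE$ on $\fX$, and the de Rham comparison is deduced from this isomorphism.

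Take for charts the generic fibers of affine opens $\fU_\alpha$ of $\fX$ that are \'etale over the formal torus. Each has a Frobenius lift $T_i\mapsto T_i^p$. For $\underline\alpha=(\alpha_0,\dots,\alpha_n)$, let $\fU_{\underline\alpha}$ be the intersection, and let $Y_{\underline\alpha}$ be its completed divided power envelope in $\fU_{\alpha_0}\times\dots\times\fU_{\alpha_n}$. Let $C$ be the \v Cech-Alexander complex, with $C^n=\prod_{\underline\alpha}\cE(Y_{\underline\alpha})$, and let $\Phi$ be its Frobenius. It is a quasi-isomorphism (lemma \ref{slopes}).

Let $Y'_{\underline\alpha}$ be the envelope of $\fU_{\underline\alpha}$ in $\fU_{\alpha_0}\times\dots\times\fU_{\alpha_n}\times\fX$, and let $C'$ be the total complex of the $\cE(Y'_{\underline\alpha})\otimes\Omega^\bullet_{\fX}$. The maps $C\to C'\leftarrow\DR$ are quasi-isomorphisms; this is the comparison of crystalline and de Rham cohomology \cite[\S7]{BO78}. In this way $\Phi$ acts bijectively on $H^i_{\dR}(X,E)$.

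Let $\cR=\OO([p^{m_0}r,\infty[)$, let $\cR^+\subset\cR$ be the ring of functions on the open unit disk, and let $\partial=(1+\pi)d/d\pi$. For a Fr\'echet space $M$ with an operator $\psi$, put
\[ \Psi(M)=[M\hot C\xrightarrow{\psi\otimes1-1\otimes\Phi}M\hot C]. \]
We denote a class of $\Psi(M)$ and its first component by the same letter. If $\fX=\operatorname{Spf}W(\mathbf{F}_q)$, then $H^0(\Psi(\cR^+))$ is the module $(\mathbf{B}^+_{\mathrm{rig}}\otimes\mathbf{D}_{\cris}(V))^{\psi=1}$ of \cite{Ber03}.

\begin{theo}\label{series}
There are compatible $\cH$-linear isomorphisms $\cN_b[1]\simeq\Psi(t^b\cR)$ in the derived category, under which $\nabla_b$ is $t^bg\mapsto t^{b+1}\partial g$. If $y=t^bg\in H^i(\Psi(t^b\cR^+))$, $w\geq b$ and $g_w=\partial^{w-b}g$, then
\[ (w-b)!\,c_{n,w}(y)=\begin{cases}(p^{w+1}\Phi)^{-n}g_w(\eps^{(n)}-1)&\text{if } n\geq1,\\ (1-p^{-w-1}\Phi^{-1})g_w(0)&\text{if } n=0.\end{cases} \]
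\end{theo}

\begin{proof}
By proposition \ref{comparison} of the appendix, $\bN(t^bS)$ is quasi-isomorphic to
\[ [t^b\bt_I\hot C\xrightarrow{\phi\otimes\Phi-1}\bt_J\hot C], \]
and its projection to $t^bS\simeq t^bB^+\hot C$ is $1\otimes\Phi^2$. Apply $\Iw$, then lemma \ref{traces} with $N=t^bA_{m_0}$, then lemma \ref{glue} with $M(K)=t^b\OO(K)\hot C$. This gives an isomorphism $\Psi(t^b\cR)\simeq\cN_b[1]$. We precompose it with $(1-1/p)\Phi^{-2}$.

These constructions are compatible with the inclusions for varying $b$. Each of the complexes involved maps onto a complex that is killed termwise by $\nabla_b$, with a kernel that represents $\cN_{b+1}$: one reduces modulo $t$ and, for the complexes of the form $\Iw(-)$, applies $\tau$. All the arrows respect these quotients, so they commute with $\nabla_b:\cN_b\to\cN_{b+1}$. On power series, $\nabla=t\partial$. This proves the first assertion.

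The last step of the proof of theorem \ref{phigamma} shows that, for $m\gg0$, the class $c_{n,w}(y)$ is the coefficient of $t^w$ in
\[ p^{-m}\Phi^{-m}\Tr_{F_m/F_n}\bigl((t/p^m)^b\,g(\eps^{(m)}e^{t/p^m}-1)\bigr). \]
Thus $(w-b)!\,c_{n,w}(y)=\Tr_{F_m/F_n}(p^{w+1}\Phi)^{-m}g_w(\eps^{(m)}-1)$. Since $\psi y=\Phi y$ and $\psi\partial=p\partial\psi$, we have $\psi g_w=p^w\Phi g_w$ in $H^i(\cR^+\hot C)$. This gives
\[ \sum_{\zeta^p=1}g_w(\zeta\eps^{(m)}-1)=p^{w+1}\Phi\,g_w(\eps^{(m-1)}-1). \]
The left side is $\Tr_{F_m/F_{m-1}}g_w(\eps^{(m)}-1)$ if $m\geq2$, and it is this trace plus $g_w(0)$ if $m=1$. The formula follows.
\end{proof}

For $d=0$, theorems \ref{exp}, \ref{dual} and \ref{series} are the interpolation formulas of \cite{Ber03}. We now pass to Perrin-Riou's source. The map $\lambda\mapsto\lambda(1+\pi)$ is an isomorphism $\cH\to(\cR^+)^{\psi=0}$, and $\partial$ is bijective on this space. Applying $1-\phi\psi$ to the first component gives a map
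\[ H^i(\Psi(\cR^+))\to H^i((\cR^+)^{\psi=0}\hot C)=H^i(\cH\hot\DR)=H^i_{\dR}(X\times\mathcal{W}/\mathcal{W},E). \]

\begin{prop}\label{delta}
The fiber of $1-\phi\psi:\Psi(\cR^+)\to(\cR^+)^{\psi=0}\hot C$ is quasi-isomorphic to $\bigoplus_{j=0}^ht^j[C\xrightarrow{1-p^j\Phi}C]$.
\end{prop}

\begin{proof}
The map is onto. Its kernel is $[\phi(\cR^+)\hot C\to\cR^+\hot C]$, which is the fiber of $1-\phi\otimes\Phi$ on $\cR^+\hot C$. Let $h'=\max(h+1,0)$. We have $\cR^+=\bigoplus_{0\leq j<h'}\Qp t^j\oplus\pi^{h'}\cR^+$, and the last summand contributes nothing by proposition \ref{small}.
\end{proof}

If the $1-p^j\Phi$ are bijective on de Rham cohomology for $0\leq j\leq h$, then $\Omega_{0,h}$ is therefore defined on all of $H^i(\cH\hot\DR)$. In the other direction, assume that
\begin{equation}\label{hyp}
a\geq d,\quad\text{and $1-\Phi$ is bijective on $H^*_{\dR}(X,E)$}.
\end{equation}
By proposition \ref{small}, the second condition is automatic if $a>d$, and \eqref{hyp} implies that $\Psi(\cR^+)\to\Psi(\cR)$ is a quasi-isomorphism. We define the regulator as the composite
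\[ \mathcal{L}:H^{i+1}_{\Iw}(X,\LL)\to H^{i+1}(\cN_0)=H^i(\Psi(\cR^+))\to H^i(\cH\hot\DR). \]
If $\eta$ is a character of $\Gamma$ of conductor $p^n$, we extend scalars to its field of values and write $x^\eta=\sum_{g\in\Gamma/\Gamma_n}\eta(g)^{-1}gx$. Let $G_\eta=(\eps^{(n)})^\eta$ be the Gauss sum.

\begin{theo}\label{regulator}
Assume \eqref{hyp}. The map $\mathcal{L}$ becomes an isomorphism after inverting $\nabla_0\cdots\nabla_h$. Let $z\in H^{i+1}_{\Iw}(X,\LL)$, and let $\eta$ have conductor $p^n$ with $n\geq1$. If $w\geq0$, then
\begin{align*}
G_\eta\,(p^{w+1}\Phi)^{-n}\mathcal{L}(z)(\chi^w\eta)&=w!\,\exp^*(\pr_{n,w}z)^\eta,\\
(1-p^{-w-1}\Phi^{-1})\mathcal{L}(z)(\chi^w)&=w!\,(1-p^w\Phi)\exp^*(\pr_{0,w}z).
\end{align*}
If $w=-j-1<0$, then $1-p^w\Phi$ is bijective and
\begin{align*}
(\pr_{n,w}z)^\eta&=(-1)^jj!\,\exp\bigl(G_\eta\,(p^{w+1}\Phi)^{-n}\mathcal{L}(z)(\chi^w\eta)\bigr),\\
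\pr_{0,w}z&=(-1)^jj!\,\exp\bigl((1-p^{-w-1}\Phi^{-1})(1-p^w\Phi)^{-1}\mathcal{L}(z)(\chi^w)\bigr).
\end{align*}
\end{theo}

\begin{proof}
The first assertion follows from \eqref{cone} and proposition \ref{delta}. Let $y\in H^i(\Psi(\cR^+))$ be the image of $z$, and let $f=(1-\phi\psi)y=\mathcal{L}(z)(1+\pi)$.

If $w\geq0$, put $g_w=\partial^wy$. By theorem \ref{dual}, $\exp^*(\pr_{n,w}z)=c_{n,w}(y)$.

Suppose that $w<0$. For $b<0$, the map $\nabla_b:\Psi(t^b\cR^+)\to\Psi(t^{b+1}\cR^+)$ is onto. Its kernel is the fiber of $p^{-b}-\Phi$ on $C$, which is acyclic by proposition \ref{small}. There is thus a unique $y'=t^wg_w\in H^i(\Psi(t^w\cR^+))$ with $\nabla_{-1}\cdots\nabla_wy'=y$. We have $\Omega_{w,h}(y')=\Omega_{0,h}(y)=\nabla_{h-1}\cdots\nabla_0z$. Apply theorem \ref{exp} and divide by $\prod_{v=0}^{h-1}(w-v)\neq0$. This gives $\pr_{n,w}z=(-1)^jj!\exp(c_{n,w}(y'))$ for all $n\geq0$.

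In both cases $\partial^wf=(1-\phi\psi)g_w=g_w-p^w\Phi\,\phi(g_w)$. Evaluating at $\pi=0$, we get
\[ \mathcal{L}(z)(\chi^w)=(1-p^w\Phi)g_w(0). \]
Now evaluate at $\pi=\eps^{(n)}-1$ and apply $x\mapsto x^\eta$, which kills the term defined over $F_{n-1}$. We get
\[ G_\eta\,\mathcal{L}(z)(\chi^w\eta)=g_w(\eps^{(n)}-1)^\eta. \]
The four formulas now follow from theorem \ref{series}.
\end{proof}

\subsection{The explicit reciprocity formula}\label{rec}
We return to an arbitrary $X$ and a de Rham $\LL$. There need not be a trace map on the cohomology of $X$, but the formula for cup products can be stated without one.

\begin{coro}
Let $\LL'$ be a second de Rham local system and let $z'\in H^{i'+1}_{\Iw}(X,\LL')$. If $y\in H^{i+1}(\cN_b)$ and $b\leq w<h$, then in $H^{i+i'+2}(X_n,\LL\otimes\LL')$ we have
\begin{multline*}
\pr_{n,w}\Omega_{b,h}(y)\cup\pr_{n,-w}(z')\\
=(-1)^{h-w+i}(h-1-w)!\,(w-b)!\,\log\chi\cup\exp\bigl(c_{n,w}(y)\cup c_{n,-w}(z')\bigr).
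\end{multline*}
\end{coro}

\begin{proof}
Put $x=c_{n,w}(y)$ and $x'=c_{n,-w}(z')$, and let $\delta$ be the connecting map of the fundamental exact sequence. The inclusion of $E\otimes\Omega^\bullet_X$ in $\OO\BB_{\dR}\otimes E\otimes\Omega_X^\bullet$ respects products. By theorem \ref{dual},
\[ \delta(x)\cup\pr_{n,-w}(z')=\delta(x\cup\log\chi\cup x')=(-1)^{i+1}\log\chi\cup\delta(x\cup x'). \]
We conclude by theorem \ref{exp}.
\end{proof}

If $X$ is a point, then $\log\chi\cup\exp$ for $\Qp(1)$ is the trace, up to sign. Taking $\LL'=\LL^*(1)$, one finds the identity from which Perrin-Riou's reciprocity formula is deduced in \cite{Ber03}.

\appendix
\section{The structure of the crystalline complexes}

We prove here the facts about $C$ that were used in the crystalline case. Each of them says that some complex $M(\fX)$, built from the cover, is acyclic, and this can be checked locally. Indeed, restricting the cover to an open $\mathfrak{V}$ gives a complex $M(\mathfrak{V})$. The terms of $M(\fX)$ are products of spaces attached to the $\fU_{\underline\alpha}$, each of which lies in a member of the cover. Hence $M(\fX)$ is quasi-isomorphic to the total complex of the $M(\fU_{\underline\beta})$. Passing to a subcover does not change $M(\fU_{\underline\beta})$ up to quasi-isomorphism.

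We can thus reduce to the \emph{local case}, in which $\fX=\operatorname{Spf}R$ is connected and the cover consists of one chart. There we identify $E$ with its module of sections. The complex $\DR$ then has its own Frobenius $\Phi$, and the maps $C\to C'\leftarrow\DR$ commute with Frobenius.

\begin{lemm}\label{slopes}
The map $\Phi$ is a quasi-isomorphism. In the local case, it has a left inverse $\Phi'$ on $\DR$ such that the operators $p^{hn}\Phi^n$ and $p^{(d-a)n}\Phi'^n$ are bounded independently of $n\geq0$.
\end{lemm}

\begin{proof}
In the local case, $\DR$ is the Koszul complex of the $\partial_i=\nabla_{T_i\partial/\partial T_i}$, which preserve a lattice of $E$. In degree $q$ we have $\Phi=p^q\Phi_E$. Moreover $E=\bigoplus_{c\in\{0,\dots,p-1\}^d}T^c\Phi_E(E)$, and $\partial_i(T^c\Phi_Ex)=T^c\Phi_E((c_i+p\partial_i)x)$. The components with $c\neq0$ are thus acyclic. So $\Phi$ is a quasi-isomorphism, and the projection on the component $c=0$ defines $\Phi'$.

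At a closed point of the special fiber, $\cE$ is the $\mathbf{D}_{\cris}$ of a representation with weights in $[a,h]$. By weak admissibility, its slopes are in $[-h,-a]$. The Newton polygon is constant on a dense open \cite[2.3]{Kz79}, so this also holds at a geometric generic point $\kappa$. By Dieudonn\'e-Manin, the linearizations of $p^{hn}\Phi_E^n$ and the inverses of those of $p^{an}\Phi_E^n$ are bounded over $W(\kappa)$. The Frobenius-equivariant map $R\to W(\kappa)$ is an isometry, so they are bounded over $R$. The estimates follow, since $0\leq q\leq d$.
\end{proof}

\begin{prop}\label{small}
\begin{enumerate}
\item If $j>d-a$, then $p^j-\Phi$ is a quasi-isomorphism of $C$.
\item If $h'>h$ and $h'\geq0$, then $1-\phi\otimes\Phi$ is a quasi-isomorphism of $\pi^{h'}\cR^+\hot C$.
\item If $a\geq d$, then $\Psi(\cR/\cR^+)\simeq[C\xrightarrow{1-\Phi}C]$.
\end{enumerate}
\end{prop}

\begin{proof}
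We work in the local case, with $\DR$ in place of $C$. For (1), the operator $\Phi'(p^j-\Phi)=p^j\Phi'-1$ is invertible by lemma \ref{slopes}. For (2), the operators $p^{-h'n}\phi^n$ are equicontinuous on $\pi^{h'}\cR^+$, so the series $\sum_n(\phi\otimes\Phi)^n$ converges.

For (3), the quotient $\cR/\cR^+$ is the Banach space of Laurent tails. Write it as $\Qp\pi^{-1}\oplus Z$, where $Z$ is defined by $\operatorname{res}(f\,d\pi/(1+\pi))=0$. We have $\psi(\pi^{-1})=\pi^{-1}$. An element $f\in Z$ equals $\partial g$ modulo $\cR^+$, where $g$ is a Laurent tail whose norms on the annuli $p^{m_0+n}I$, $n\geq1$, are bounded by a constant times $\|f\|$. The maps $\psi^n=\phi^{m_0}R_{m_0}\phi^{-m_0-n}$ from $\OO(p^{m_0+n}I)$ to $\OO(p^{m_0}I)$ are uniformly bounded for the spectral norms. Since $\psi^n\partial=p^n\partial\psi^n$, the space $Z$ is stable under $\psi$, and the $p^{-n}\psi^n$ are bounded on it. Hence $\Phi'(\psi-\Phi)=\psi\otimes\Phi'-1$ is invertible on $Z\hot\DR$, and $\Psi(Z)$ is acyclic.
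\end{proof}

Part (3) is the analogue of the bound on the poles of elements of $\mathbf{D}(V)^{\psi=1}$ in the appendix of \cite{Ber03}.

It remains to compare $C$ with $\bN(t^bS)$. On each chart, $T_i\mapsto[T_i^\flat]$ defines a Frobenius-equivariant lift of $\OO(\fU_\alpha)\to\widehat{\OO}^+$ to $\mathbb{A}_{\inf}$. These lifts extend to maps from $\OO(Y_{\underline\alpha})$ to $\mathbb{A}_{\cris}(U^n)$. Together with the structure map of $\OO\BB_{\dR}^+$, they also give maps from $\OO(Y'_{\underline\alpha})$ to $\OO\BB_{\dR}^+(U^n)$. We obtain maps of complexes
\[ \iota:C\to\Cech(\LL\otimes\BB_{\cris}),\qquad C'\to\Cech(\OO\BB_{\dR}^+\otimes E\otimes\Omega_X^\bullet). \]
They agree on $C$, their images are fixed by $\Gamma$, and $\iota\Phi=\phi\iota$.

The ring $\mathbb{A}_{\cris}$ maps to $\BB_K$ whenever $K\subset\,]0,r_0]$, so $\phi^2$ maps $\BB_{\cris}$ to $\BB_I[1/t]$. For $x\in C$, the element $\phi^2\iota(x)=\iota(\Phi^2x)$ lies in $\LL\otimes t^{-h}\BB_{\dR}^+$, and hence in $\LL\otimes t^{-h}\BB_I$. For $b\geq h-k$, the formula $v\otimes x\mapsto(v\,\phi^2\iota(x),v\otimes\Phi^2x)$ therefore defines a $\Gamma$-equivariant map
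\[ \beta:[t^b\bt_I\hot C\xrightarrow{\phi\otimes\Phi-1}\bt_J\hot C]\to[P_k\oplus(t^bB^+\hot C')\to Q_k]. \]
The target receives a quasi-isomorphism from $\bN(t^bS)$, induced by $\DR\to C'$. The local computation below follows the method of \cite{AB13} and \cite[\S9]{BMS18}.

\begin{prop}\label{comparison}
The map $\beta$ is a quasi-isomorphism.
\end{prop}

\begin{proof}
We work in the local case, and treat separately the two maps
\begin{align*}
\beta_I&:t^b\bt_I\hot C\to[\Cech(\LL\otimes t^{-k}\BB_I)\oplus(t^bB^+\hot C')\to Q_k],\\
\beta_J&:\bt_J\hot C\to\Cech(\LL\otimes\BB_J).
\end{align*}
All terms are free of $t$-torsion. By proposition \ref{derham}, $\Cech(\LL\otimes t^{-k}\BB_I)\to Q_k$ is a quasi-isomorphism modulo $t$. The reduction of $\beta_I$ modulo $t$ is thus the quasi-isomorphism $1\otimes\Phi^2:t^b\Fhat\hot C\to t^b\Fhat\hot C'$. So $t$ acts bijectively on the cohomology of the cone of $\beta_I$. The same holds for $\beta_J$, since $t$ is a unit in $\bt_J$. It is therefore enough to prove the proposition after inverting $t$. The map $t^bB^+\hot C'\to Q_k$ then becomes a quasi-isomorphism. After applying $\phi^{-2}$, we have to show that
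\begin{equation}\label{local}
1\otimes\iota:(\bt_K\hot C)[1/t]\to\Cech(\LL\otimes\BB_K)[1/t]
\end{equation}
is a quasi-isomorphism for $K=p^{-2}I$ and $K=p^{-2}J$.

Let $\OO\BB_K$ be the completed base change to $\BB_K$ of the divided power envelope of $R\otimes\mathbb{A}_{\cris}\to\widehat{\OO}^+$. Over $U$, it is the completed divided power polynomial ring over $\BB_K$ in the $x_i=[T_i^\flat]/T_i-1$. By the divided power Poincar\'e lemma, $\OO\BB_K\otimes E\otimes\Omega_X^\bullet$ is a resolution of $\cE(\mathbb{A}_{\cris})\otimes\BB_K$, which is $\LL\otimes\BB_K$ after inverting $t$. The map \eqref{local} extends to a map from $\bt_K\hot C'$ to the \v Cech complex of this resolution, and we may restrict it to $\bt_K\hot\DR$. The $E\otimes\Omega^q_X$ are finite projective over $R[1/p]$. We are thus reduced to showing that
\[ \bt_K\hot R\to\Kos(\OO\BB_K(U)) \]
is a quasi-isomorphism after inverting $t$.

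The ring $\mathbb{A}_{\inf}(U)$ is topologically free over $\mathbb{A}_{\inf}(\Fhat)\hot R$ on the $[T^\flat]^c$ with $c\in(\ZZ[1/p]\cap[0,1[)^d$. The envelope of the diagonal of $R\hot R$ is a divided power polynomial ring over either factor. Hence
\[ \OO\BB_K(U)=\widehat{\bigoplus}_c\,[T^\flat]^cM,\qquad M=\bt_K\hot R\langle x_1,\dots,x_d\rangle^{\mathrm{PD}}, \]
where $R$ is now embedded by the structure map and is fixed by $\Ggeo$. Let $\omega=\pi/\phi^{-1}(\pi)$. We have $|\omega|\leq|p|$ on $]0,r_0]$, so that $|\pi|\leq|\omega\,\phi^{-1}(\omega)|\leq|p|^2$ on $K$. In particular, $t/\pi$ is a unit of norm $1$. On $M$, we have $\gamma_i=\exp(t\vartheta_i)$, where $\vartheta_i=(1+x_i)\partial/\partial x_i$ has norm $\leq1$. Thus $\gamma_i-1=\pi\vartheta_iu_i$, where $u_i$ is an invertible power series in $\vartheta_i$ of norm $1$.

The Koszul complex of the $\vartheta_i$ on $M$ is a resolution of $\bt_K\hot R$. The component $c=0$ therefore has $H^0=\bt_K\hot R$, and its higher cohomology is killed by $\pi$. If $c_i\neq0$, then $\gamma_i-1$ acts on $[T^\flat]^cM\simeq M$ by
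\[ ([\eps]^{c_i}-1)\Bigl(1+[\eps]^{c_i}\frac{\pi}{[\eps]^{c_i}-1}\vartheta_iu_i\Bigr). \]
The fraction lies in $\omega\,\mathbb{A}_{\inf}(\Fhat)$, so the second factor has an inverse of norm $1$. Hence $\gamma_i-1$ divides $\pi$, with a quotient of norm $\leq1$ that commutes with $\Ggeo$. Multiplication by $\pi$ is thus homotopic to zero on the completed sum of the components with $c\neq0$. This proves the proposition.
\end{proof}

\begin{thebibliography}{DMY26}
\bibitem[AB08]{AB08} F. Andreatta, O. Brinon, \emph{Surconvergence des repr\'esentations $p$-adiques: le cas relatif}, Ast\'erisque 319 (2008).
\bibitem[AB13]{AB13} F. Andreatta, O. Brinon, \emph{Acyclicit\'e g\'eom\'etrique de $\mathrm{B}_{\mathrm{cris}}$}, Comment. Math. Helv. 88 (2013).
\bibitem[Ac17]{Ac17} P. Achinger, \emph{Wild ramification and $K(\pi,1)$ spaces}, Invent. Math. 210 (2017).
\bibitem[Ben00]{Ben00} D. Benois, \emph{On Iwasawa theory of crystalline representations}, Duke Math. J. 104 (2000).
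\bibitem[Ber03]{Ber03} L. Berger, \emph{Bloch and Kato's exponential map: three explicit formulas}, Doc. Math., Extra Volume Kato (2003); arXiv:math/0209283.
\bibitem[BF17]{BF17} L. Berger, L. Fourquaux, \emph{Iwasawa theory and $F$-analytic Lubin-Tate $(\phi,\Gamma)$-modules}, Doc. Math. 22 (2017).
\bibitem[BK90]{BK90} S. Bloch, K. Kato, \emph{$L$-functions and Tamagawa numbers of motives}, The Grothendieck Festschrift I, 1990.
\bibitem[BMS18]{BMS18} B. Bhatt, M. Morrow, P. Scholze, \emph{Integral $p$-adic Hodge theory}, Publ. Math. IH\'ES 128 (2018).
\bibitem[BO78]{BO78} P. Berthelot, A. Ogus, \emph{Notes on crystalline cohomology}, Princeton, 1978.
\bibitem[BV19]{BV19} R. Bellovin, O. Venjakob, \emph{Wach modules, regulator maps, and $\eps$-isomorphisms in families}, IMRN (2019).
\bibitem[CC99]{CC99} F. Cherbonnier, P. Colmez, \emph{Th\'eorie d'Iwasawa des repr\'esentations $p$-adiques d'un corps local}, J. Amer. Math. Soc. 12 (1999).
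\bibitem[CN17]{CN17} P. Colmez, W. Nizio\l, \emph{Syntomic complexes and $p$-adic nearby cycles}, Invent. Math. 208 (2017).
\bibitem[Co98]{Co98} P. Colmez, \emph{Th\'eorie d'Iwasawa des repr\'esentations de de Rham d'un corps local}, Ann. of Math. 148 (1998).
\bibitem[DMY26]{DMY26} H. Diao, Y. S. Moon, Z. Yao, \emph{Relative $(\phi,\Gamma)$-modules and $p$-adic differential equations}, arXiv:2609.08179.
\bibitem[GR24]{GR24} H. Guo, E. Reinecke, \emph{A prismatic approach to crystalline local systems}, Invent. Math. 236 (2024).
\bibitem[Ka93]{Ka93} K. Kato, \emph{Lectures on the approach to Iwasawa theory for Hasse-Weil $L$-functions via $B_{\dR}$}, Lecture Notes in Math. 1553, 1993.
\bibitem[KL15]{KL15} K. Kedlaya, R. Liu, \emph{Relative $p$-adic Hodge theory: foundations}, Ast\'erisque 371 (2015).
\bibitem[KL16]{KL16} K. Kedlaya, R. Liu, \emph{Relative $p$-adic Hodge theory, II: imperfect period rings}, arXiv:1602.06899.
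\bibitem[KPX14]{KPX14} K. Kedlaya, J. Pottharst, L. Xiao, \emph{Cohomology of arithmetic families of $(\phi,\Gamma)$-modules}, J. Amer. Math. Soc. 27 (2014).
\bibitem[Kz79]{Kz79} N. Katz, \emph{Slope filtration of $F$-crystals}, Ast\'erisque 63 (1979).
\bibitem[LLZ11]{LLZ11} A. Lei, D. Loeffler, S. Zerbes, \emph{Coleman maps and the $p$-adic regulator}, Algebra Number Theory 5 (2011).
\bibitem[Na14]{Na14} K. Nakamura, \emph{Iwasawa theory of de Rham $(\phi,\Gamma)$-modules over the Robba ring}, J. Inst. Math. Jussieu 13 (2014).
\bibitem[PR94]{PR94} B. Perrin-Riou, \emph{Th\'eorie d'Iwasawa des repr\'esentations $p$-adiques sur un corps local}, Invent. Math. 115 (1994).
\bibitem[Sc13]{Sc13} P. Scholze, \emph{$p$-adic Hodge theory for rigid-analytic varieties}, Forum Math. Pi 1 (2013); corrigendum, ibid. 4 (2016).
\bibitem[SV25]{SV25} P. Schneider, O. Venjakob, \emph{Reciprocity laws for $(\phi_L,\Gamma_L)$-modules over Lubin-Tate extensions}, Mem. Eur. Math. Soc. (2025).
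\bibitem[Ta67]{Ta67} J. Tate, \emph{$p$-divisible groups}, Proc. Conf. Local Fields (Driebergen, 1966), 1967.
\bibitem[Ze07]{Ze07} S. Zerbes, \emph{Higher exponential maps and explicit reciprocity laws I}, arXiv:0705.4268.
\end{thebibliography}

\end{document}
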